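\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\om}{\Omega}
\newcommand{\mo}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\smo}[1]{#1\text{-}\underline{\mathrm{mod}}}
\newcommand{\pr}[1]{#1\text{-}\mathrm{proj}}
\newcommand{\Ds}{D_{\operatorname{sing}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
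\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\title[$n\ZZ$-cluster tilting in singularity categories]{$n\ZZ$-cluster tilting subcategories of singularity categories that do not come from module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n\ZZ$-cluster tilting subcategory of the module category of a finite dimensional algebra induces one in the singularity category. Herschend, Kvamme and Vaso asked whether, up to singular equivalence, all $n\ZZ$-cluster tilting subcategories of singularity categories arise in this way. We show that the answer is negative for every $n\ge 2$ and over every field. We construct an explicit algebra whose singularity category has an $n\ZZ$-cluster tilting object, although no singularly equivalent algebra admits a $d\ZZ$-cluster tilting subcategory for any $d\ge 2$. No finiteness assumption is made on the latter subcategories. The same singularity category has an additive generator, but is not the singularity category of any syzygy-finite algebra. The algebra is built from two Nakayama algebras and an aperiodic substitution on words.
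\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander--Reiten theory \cite{Iya1}, an abelian or triangulated category is studied through an $n$-cluster tilting subcategory. The theory works best for the $n\ZZ$-cluster tilting subcategories of Iyama and Jasso \cite{IJ}, whose self-extensions are confined to degrees divisible by $n$. In a triangulated category these subcategories are $(n+2)$-angulated \cite{GKO}. Moreover, a Hom-finite algebraic triangulated category over a perfect field can be reconstructed from an $n\ZZ$-cluster tilting object \cite{JM}. It is therefore important to know where such subcategories come from.

The standard sources are module categories. Let $B$ be a finite dimensional algebra and $\cD\subseteq\mo B$ an $n\ZZ$-cluster tilting subcategory. If $B$ has global dimension $n$, then $\cD$ yields an $n\ZZ$-cluster tilting subcategory of the derived category \cite{Iya2}. For arbitrary $B$, Kvamme \cite{Kva} proved that it yields one of the singularity category $\Ds(B)$. This has been worked out for Nakayama algebras by Herschend, Kvamme and Vaso \cite{HKV}, using results of Shen \cite{Shen}, and for the higher Nakayama algebras of \cite{JK} by Xing \cite{Xin1}; see also \cite{Xin2}.

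The singularity category of a Nakayama algebra can have more $n\ZZ$-cluster tilting subcategories than its module category. In the examples of \cite{HKV}, however, each of them is the image of an induced one under an autoequivalence. This suggests the following converse of Kvamme's theorem.

\begin{question}[{\cite[Question 5.13]{HKV}}]\label{q:HKV}
Let $A$ be a finite dimensional algebra and let $\cC\subseteq\Ds(A)$ be $n\ZZ$-cluster tilting. Can one always find a finite dimensional algebra $B$, an $n\ZZ$-cluster tilting subcategory $\cD\subseteq \mo B$ and an equivalence $\Ds(B)\simeq\Ds(A)$ under which $\cD$ induces $\cC$?
\end{question}

Our main result, Theorem~\ref{thrm:main}, is that the answer is negative for every $n\ge 2$ and every field. We construct an algebra $A$ such that $\Ds(A)$ has an $n\ZZ$-cluster tilting object, while no algebra $B$ with $\Ds(B)\simeq\Ds(A)$ has a $d\ZZ$-cluster tilting subcategory in its module category, whatever the value of $d\ge2$. For $n=2$ the algebra $A$ has $12$ simple modules and dimension $96$.

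The same algebra settles the analogous problem for $d=1$. Chen \cite[Proposition 2.5]{Che1} showed that the singularity category of a syzygy-finite algebra has an additive generator. The category $\Ds(A)$ has an additive generator, but $A$ is not singularly equivalent to any syzygy-finite algebra.

The construction goes as follows. We glue two copies of a radical square zero Nakayama algebra of global dimension $n$ along all their vertices, and obtain a gentle algebra $K$. An aperiodic substitution on walks in the quiver of $K$ defines an endofunctor $G$ of $D^b(\mo K)$. In Section~\ref{sec:substitution} we show that every complex is cut by some power of $G$ into pieces that come from the two Nakayama algebras. The power needed grows with the complex. In Section~\ref{sec:singularity} we form an algebra $A$ in whose singularity category $G$ becomes a shift. Then the cluster tilting subcategories of the two Nakayama algebras fit together into one of $\Ds(A)$, and up to shift there is no other (Theorem~\ref{thrm:classification}).

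To rule out every algebra $B$ we need an invariant that is preserved by an arbitrary triangle equivalence. In Section~\ref{sec:module categories} we introduce such an invariant, which we call uniform coherence. It holds for all subcategories induced by $n\ZZ$-cluster tilting modules, and it fails in $\Ds(A)$ because the cutting takes unbounded time. Question~\ref{q:HKV} also allows $\cD$ to have infinitely many indecomposable objects. We deal with this by passing to infinite dimensional modules, and prove that a fixed power of the syzygy functor would collapse $\cD$ to finitely many indecomposables (Proposition~\ref{prop:finiteness}).

Several ingredients are borrowed. We use the classification of complexes over gentle algebras by Bekkert and Merklen \cite{BM}. Describing the singularity category of a trivial extension by a tensor functor is a known method, see \cite{Kel1,Che2,MY}. The combinatorics of Section~\ref{sec:substitution} combines pullbacks of graph immersions, as in Stallings \cite{Sta}, with a classical aperiodicity argument from symbolic dynamics \cite{MH}. Our examples have infinite dimensional morphism spaces, and we do not decide Question~\ref{q:HKV} under the extra assumption that $\Ds(A)$ is Hom-finite.

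\section{Preliminaries}

\subsection{Conventions and notation}
We fix an integer $n\ge 2$ and a field $\K$. Algebras, categories and functors are $\K$-linear, subcategories are full, and unadorned tensor products are over $\K$. Modules are left modules unless stated otherwise. For a finite dimensional algebra $B$ we write $\mo B$ for the category of finitely generated modules, $\pr B$ for its subcategory of projectives, $\smo B$ for the stable category and $\om$ for the syzygy functor. We call $B$ \emph{syzygy-finite} if $\om^r(\mo B)\subseteq\add D$ for some $r$ and some $D\in\mo B$. If $B$ has finite global dimension, we identify $D^b(\mo B)$ with the bounded homotopy category of $\pr B$.

In a triangulated category, $\thick X$ is the smallest thick subcategory containing $X$, and $\mathcal X*\mathcal Y$ consists of the objects $W$ admitting a triangle $X\to W\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

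Paths in a quiver are composed from left to right. Thus a path from $i$ to $j$ gives, by right multiplication, a morphism from the projective module at $i$ to the one at $j$. A \emph{walk} is a composable word in the arrows and their formal inverses. It is \emph{reduced} if no letter is followed by its inverse. A morphism of quivers is an \emph{immersion} if it preserves reduced walks. Equivalently, distinct arrows with a common source or a common target have distinct images.

\subsection{\texorpdfstring{$d\ZZ$}{dZ}-cluster tilting subcategories}
In a triangulated category we write $\Ext^i(X,Y)=\Hom(X,Y[i])$.

\begin{definition}[\cite{Iya1,IJ}]
Let $d\ge2$, and let $\cA$ be either $\mo B$ or a triangulated category. A functorially finite subcategory $\cC\subseteq\cA$ is \emph{$d\ZZ$-cluster tilting} if $\Ext^i(\cC,\cC)=0$ for $i\notin d\ZZ$ and
\begin{align*}
\cC&=\{X\in\cA\mid \Ext^i(\cC,X)=0\text{ for }0<i<d\}\\
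&=\{X\in\cA\mid \Ext^i(X,\cC)=0\text{ for }0<i<d\}.
\end{align*}
If $\cC=\add T$, then $T$ is called a \emph{$d\ZZ$-cluster tilting object} or \emph{module}.
\end{definition}

If $\cD\subseteq\mo B$ is $d\ZZ$-cluster tilting, then $\om^d\cD\subseteq\cD$ by \cite[Section 2.2]{IJ}. Moreover, by \cite[Section 2.2]{Iya1}, each $Y\in\mo B$ has a resolution
\begin{equation}\label{eq:resolution}
0\to D_{d-1}\to\cdots\to D_0\to Y\to 0\qquad\text{with } D_i\in\cD.
\end{equation}
In the triangulated case we have the following standard criterion.

\begin{lemma}\label{lem:criterion}
Let $\cC=\add\cC$ be a subcategory of a triangulated category $\cA$ with $\Hom(\cC,\cC[i])=0$ for $i\notin d\ZZ$. Then $\cC$ is $d\ZZ$-cluster tilting if and only if $\cA=\cC*\cC[1]*\cdots*\cC[d-1]$.
\end{lemma}

\begin{proof}
The condition is necessary by \cite[Theorem 3.1]{IY}. If it holds, each $X$ fits in a triangle $C\to X\to Y\to C[1]$ with $C\in\cC$ and $Y\in\cC[1]*\cdots*\cC[d-1]$. Since $\Hom(\cC,Y)=0$, the morphism $C\to X$ is a right approximation. If $\Hom(X,\cC[i])=0$ for $0<i<d$, then $X\to Y$ is zero and $X\in\cC$. The remaining conditions follow dually from $\cA=\cC[1-d]*\cdots*\cC[-1]*\cC$.
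\end{proof}

\subsection{Singularity categories}
Let $\cA$ be an essentially small abelian category with enough projectives. Its \emph{singularity category} $\Ds(\cA)$ is the Verdier quotient of $D^b(\cA)$ by the perfect complexes, that is, by the bounded complexes of projectives \cite{Buc}. We put $\Ds(B)=\Ds(\mo B)$. Two algebras are \emph{singularly equivalent} if their singularity categories are triangle equivalent.

By Keller and Vossieck \cite{KV}, each object of $\Ds(\cA)$ is a shift of an object of $\cA$. Furthermore, for $X,Y\in\cA$ we have $\om X\cong X[-1]$ and
\begin{equation}\label{eq:KV}
\Hom_{\Ds(\cA)}(X,Y[i])=\colim_{r}\ \underline{\Hom}_{\cA}(\om^{r+i}X,\om^rY).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{Kva}}]\label{thrm:Kvamme}
If $\cD\subseteq\mo B$ is $d\ZZ$-cluster tilting, then the objects isomorphic to $D[dt]$ with $D\in\cD$ and $t\in\ZZ$ form a $d\ZZ$-cluster tilting subcategory of $\Ds(B)$.
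\end{theorem}

We say that this subcategory is \emph{induced} by $\cD$.

\subsection{A Nakayama algebra}\label{sec:N}
Let $N$ be the path algebra of $0\to1\to\cdots\to n$ modulo the paths of length two. We list some well-known facts about it.

Let $V_0,\ldots,V_n$ be the indecomposable projective modules and let $V_{n+1}=E$ be the simple injective module, which is the top of $V_n$. For $0\le s\le t\le n$ let
\[
X_{s,t}=(V_s\to V_{s+1}\to\cdots\to V_t),
\]
with $V_t$ in degree zero and differentials given by the arrows. Every bounded complex in $\pr N$ is a direct sum of shifts of the complexes $X_{s,t}$ and of the complexes $V_i\xrightarrow{1}V_i$. The complex $X_{0,t}$ resolves the simple module at $t$. The Serre functor $\nu$ of $D^b(\mo N)$ satisfies $\nu V_i\cong V_{i+1}$ for $0\le i\le n$.

The algebra $N$ has global dimension $n$, and $N\oplus E$ is an $n\ZZ$-cluster tilting module. By \cite[Theorem 1.21]{Iya2} the subcategory
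\[
\cN=\add\{(N\oplus E)[nt]\mid t\in\ZZ\}\subseteq D^b(\mo N)
\]
is $n\ZZ$-cluster tilting. Number its indecomposable objects by setting $V_{s+n+2}=V_s[n]$ for $s\in\ZZ$. Then $\Hom(V_s,V_t)$ is one-dimensional if $t\in\{s,s+1\}$, and zero otherwise.

The next lemma is a derived form of the selfinjective case of the classification in \cite{HKV}.

\begin{lemma}\label{lem:unique for N}
Let $d\ge2$ and let $\cN'\subseteq D^b(\mo N)$ be a subcategory containing $N$ such that
\[
\cN'=\{X\mid\Hom(\cN',X[i])=0\text{ for all }i\notin d\ZZ\}.
\]
Then $d=n$ and $\cN'=\cN$.
\end{lemma}

\begin{proof}
Serre duality gives $\nu\cN'\subseteq\cN'$. Hence $E\in\cN'$, and $d$ divides $n$ because $\Ext^n(E,V_0)\ne0$.

Let $0<t-s<n$. If $t<n$, then $\nu X_{s,t}\cong X_{s+1,t+1}$, and identifying the common terms gives a chain map $X_{s+1,t+1}\to X_{s,t}[1]$. It is not null-homotopic, as both complexes are minimal. So $\Hom(\nu X_{s,t},X_{s,t}[1])\neq0$. This also holds for $t=n$, since $X_{s,n}\cong\nu X_{s-1,n-1}$. Thus no shift of $X_{s,t}$ lies in $\cN'$.

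As $N\in\cN'$, the objects of $\cN'$ have cohomology only in degrees divisible by $d$. We conclude that $\cN'=\add\{(N\oplus E)[dt]\mid t\in\ZZ\}$. Suppose that $d<n$. Then $\Hom(N\oplus E,X_{0,d}[i])$ vanishes unless $i\in\{0,n-d\}$, and so $X_{0,d}\in\cN'$. This is a contradiction.
\end{proof}

\section{Substitutions for a gentle algebra}\label{sec:substitution}

\subsection{Gluing two Nakayama algebras}
Let $Q$ be the quiver
\[
\begin{tikzcd}
0 \ar[r,shift left,"a_0"]\ar[r,shift right,"b_0"'] & 1 \ar[r,shift left,"a_1"]\ar[r,shift right,"b_1"'] & \cdots \ar[r,shift left,"a_{n-1}"]\ar[r,shift right,"b_{n-1}"'] & n
\end{tikzcd}
\]
and let $K=\K Q/\langle a_ia_{i+1},\,b_ib_{i+1}\mid 0\le i\le n-2\rangle$. This is a gentle algebra of global dimension $n$. We put $P_i=Ke_i$. The letters $a_i^{\pm1}$ are said to have \emph{type} $a$, and the letters $b_i^{\pm1}$ to have type $b$. The paths whose letters alternate in type form a basis of $K$.

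Let $N_\circ\subseteq K$ be the span of the idempotents $e_i$. For $c\in\{a,b\}$ let $N_c$ be the subalgebra generated by $N_\circ$ and the arrows of type $c$. We identify both $N_a$ and $N_b$ with $N$.

\begin{lemma}\label{lem:bimodules}
Let $\{c,c'\}=\{a,b\}$.
\begin{enumerate}
\item As an $N_c$-$N_c$-bimodule, $K$ is the direct sum of $N_c$ and a projective bimodule. As an $N_{c'}$-$N_{c}$-bimodule, $K$ is projective.
\item There is an exact sequence of $K$-bimodules
\[
0\to K\otimes_{N_\circ}K\to (K\otimes_{N_a}K)\oplus(K\otimes_{N_b}K)\to K\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A complement of $N_c$ is freely generated by the nonzero paths that begin and end with an arrow of type $c'$. As an $N_{c'}$-$N_c$-bimodule, $K$ is freely generated by the nonzero paths that neither begin with type $c'$ nor end with type $c$, including the trivial paths.

(b) This is the Mayer--Vietoris sequence \cite{Dic} for the coproduct of $N_a$ and $N_b$ over $N_\circ$, and it can be checked on bases. The first map is the pair of projections and the second is the difference of the multiplications. The sequence decomposes according to the path $uv$ of $Q$ underlying a tensor $u\otimes v$. If $uv$ is nonzero in $K$, its summand is the augmented chain complex of a line whose edges are the factorizations of $uv$. If $uv$ is zero in $K$, its summand is $0\to\K\xrightarrow{\sim}\K\to0\to0$.
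\end{proof}

For $c\in\{a,b,\circ\}$ let $\iota_c=K\otimes_{N_c}-$, and let $\rho_c$ be its right adjoint, the restriction. Both are exact, and we use the same symbols for the induced adjoint functors between bounded derived categories. For $c\in\{a,b\}$ we have $P_i=\iota_cV_i$, and we put $E_c=\iota_cE$. Define
\[
U=K\oplus E_a\oplus E_b\qquad\text{and}\qquad\cU=\add\{U[nt]\mid t\in\ZZ\}\subseteq D^b(\mo K).
\]
For $X\in D^b(\mo N)$, call an object \emph{$X$-elementary} if it is a finite direct sum of objects $V[-i]$ with $V\in\pr N$ and $H^i(X)\ne0$.

\begin{lemma}\label{lem:restriction}
Let $\{c,c'\}=\{a,b\}$ and $X\in D^b(\mo N)$.
\begin{enumerate}
\item The functor $\iota_c$ is faithful, $\rho_{c'}\iota_cX$ is $X$-elementary, and $\rho_c\iota_cX$ is the direct sum of $X$ and an $X$-elementary object.
\item We have $\iota_c\cN\subseteq\cU$ and $\rho_c\,\cU\subseteq\cN$. Moreover, $\Hom(U,U[i])=0$ unless $i\in\{0,n\}$.
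\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:bimodules}(a). It implies $\rho_cU\in\add(N\oplus E)$, and (b) follows by adjunction.
\end{proof}

\subsection{The substitution functor}
For each vertex $i$ of $Q$ we fix a closed walk $w_i$ at $i$:
\[
w_0=b_0a_0^{-1},\qquad w_i=b_ia_i^{-1}b_{i-1}^{-1}a_{i-1}\quad(0<i<n),\qquad w_n=b_{n-1}^{-1}a_{n-1}.
\]
The letters of $w_i$ alternate in type, beginning with $b$ and ending with $a$.

Let $v$ be a reduced walk of positive length in $Q$. Define $\sigma(v)$ by inserting a word between any two consecutive letters of $v$ that have different types. If these letters meet at the vertex $i$, we insert $w_i$ when their types are $(a,b)$ and $w_i^{-1}$ when their types are $(b,a)$. Note that $\sigma(v^{-1})=\sigma(v)^{-1}$. We now turn the substitution $\sigma$ into a functor.

\begin{definition}
A \emph{labelled quiver} is a finite quiver $Z$ with a map $\lambda$ sending each vertex to a vertex of $Q$, and each arrow $z\to z'$ to a path of length at most one from $\lambda(z)$ to $\lambda(z')$. An arrow is \emph{visible} if its label has length one. A walk in $Z$ \emph{spells} the walk in $Q$ obtained by reading the labels of its visible arrows. We call $Z$ \emph{tight} if every reduced walk in $Z$ spells a reduced walk. We write $P(Z)$ for the diagram of shape $Z$ in $\pr K$ that has $P_{\lambda(z)}$ at $z$ and the labels as morphisms.
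\end{definition}

Define a labelled quiver $\Delta$ as follows. Split each vertex $i$ of $Q$ into two vertices $i_a$ and $i_b$, so that $a_i\colon i_a\to(i+1)_a$ and $b_i\colon i_b\to(i+1)_b$. These arrows are labelled by themselves. Then join $i_a$ to $i_b$ by a line of new arrows, oriented like the letters of $w_i$. The vertices of this line are labelled $i$ and its arrows are labelled $e_i$.

Let $q\colon\Delta\to Q$ be the morphism of quivers that fixes the visible arrows and sends the $i$th line to the walk $w_i$. Since $w_i$ alternates from type $b$ to type $a$, we have the following property for $c\in\{a,b\}$.
\begin{itemize}
\item[($*$)] The arrows of $\Delta$ whose image under $q$ has type $c$ form a disjoint union of the line $0_c\to\cdots\to n_c$ and some single invisible arrows. This union contains every vertex of $\Delta$.
\end{itemize}
In particular $q$ is an immersion. The labelling contracts disjoint lines and is bijective on the other arrows. Hence $\Delta$ is tight, and each reduced walk $v$ of positive length in $Q$ is spelled by a unique reduced walk in $\Delta$ that begins and ends with a visible arrow. The image of that walk under $q$ is $\sigma(v)$.

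\begin{definition}
Let $G\colon\pr K\to\pr K$ be the functor with
\[
G(P_i)=\bigoplus_{q(y)=i}P_{\lambda(y)},\qquad G(x)=\sum_{q(\eta)=x}\lambda(\eta).
\]
Here $x$ is an arrow of $Q$, while $y$ and $\eta$ run through the vertices and arrows of $\Delta$. The term $\lambda(\eta)$ is the matrix entry between the summands indexed by the source and the target of $\eta$.
\end{definition}

The relations of $K$ are respected because of ($*$). We have $G=M\otimes_K-$ for the bimodule $M=G(K)$, which is projective as a left module. Applying $G$ termwise gives an endofunctor of the category of bounded complexes in $\pr K$, and a triangle endofunctor of $D^b(\mo K)$.

\begin{example}\label{ex:n=2}
For $n=2$ the quiver $\Delta$ is shown below, with each arrow marked by its image under $q$. The vertical arrows are the visible ones.
\[
\begin{tikzcd}
0_a\ar[d,"a_0"']\ar[rr,"b_0"] && \bullet && 0_b\ar[ll,"a_0"']\ar[d,"b_0"]\\
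1_a\ar[d,"a_1"']\ar[r,"b_1"] & \bullet & \bullet\ar[l,"a_1"'] & \bullet\ar[l,"b_0"']\ar[r,"a_0"] & 1_b\ar[d,"b_1"]\\
2_a && \bullet\ar[ll,"b_1"']\ar[rr,"a_1"] && 2_b
\end{tikzcd}
\]
Thus $GP_0=P_0^2\oplus P_1$, $GP_1=P_0\oplus P_1^3\oplus P_2$ and $GP_2=P_1\oplus P_2^2$. We have $\dim K=9$ and $\dim M=33$.
\end{example}

\subsection{Computations}
We first compute $G$ on complexes that come from $N$.

\begin{lemma}\label{lem:G on induced}
Let $c\in\{a,b\}$.
\begin{enumerate}
\item For a bounded complex $X$ in $\pr N$ there is a natural isomorphism
\[
G\iota_cX\cong\iota_c\Big(X\oplus\bigoplus_{i=0}^{n-1}V_{c,i}\otimes e_iX\Big),
\]
where the $V_{c,i}$ are fixed nonzero modules in $\pr N$. Hence in $D^b(\mo K)$ we have $G^j\iota_cX\cong\iota_c(X\oplus X')$ with $X'$ an $X$-elementary object, for each $j\ge0$.
\item We have $GE_c\cong E_c$. The module $GP_i$ has $P_i^2$ as a direct summand, and also each $P_j$ with $|i-j|=1$. In particular $\add GK=\add K$ and $\add GU=\add U$.
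\end{enumerate}
\end{lemma}

\begin{proof}
(a) Decompose the functor $G\iota_c$ on $\pr N$ according to ($*$). The line contributes $\iota_c$. An invisible arrow lying over $c_i$ and labelled $e_j$ contributes $X\mapsto P_j\otimes e_iX$. For each $i<n$ there is such an arrow, since $w_i$ begins with $b_ia_i^{-1}$.

(b) The first claim follows from (a), as $e_iE=0$ for $i<n$. For the second, $q$ sends $i_a$ and $i_b$ to $i$, and $w_j$ passes through $i$ whenever $|i-j|=1$.
\end{proof}

To treat arbitrary complexes we let $G$ act on labelled quivers. Given $Z$, let $GZ$ have as vertices the pairs $(z,y)$ of vertices of $Z$ and $\Delta$ with $\lambda(z)=q(y)$. Its arrows are the pairs $(\zeta,\eta)$, where $\zeta$ is an arrow of $Z$ and $\eta$ is a path of length at most one in $\Delta$ with $\lambda(\zeta)=q(\eta)$. The label of a pair is the label of its second entry.

The projection $GZ\to Z$ is an immersion, because $q$ is. By the definition of $G$ and induction, $G^jP_{\lambda(z)}$ is the direct sum of the modules $P_{\lambda(z')}$ for the vertices $z'$ of $G^jZ$ over $z$. Likewise, the nonzero entries of the matrix $G^j\lambda(\zeta)$ are the labels of the arrows of $G^jZ$ over $\zeta$. So the diagram $G^jP(Z)$ is a direct sum with one summand for each connected component of $G^jZ$. A component $Z'$ that projects isomorphically onto $Z$ contributes the summand $P(Z')$.

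\begin{lemma}\label{lem:walks}
Let $Z$ be a tight labelled quiver.
\begin{enumerate}
\item The labelled quiver $GZ$ is tight.
\item Suppose that a reduced walk in $GZ$ begins and ends with a visible arrow and spells $v$. Then its projection to $Z$ is reduced, begins and ends with a visible arrow, and spells $\sigma(v)$.
\item Suppose that $Z$ is a line spelling $q(\gamma)$ for a walk $\gamma$ in $\Delta$. Then $GZ$ has a component that projects isomorphically onto $Z$ and whose second coordinates trace out $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reduced walk in $GZ$ projects to a reduced walk in $Z$, which spells a reduced walk $u$. Its second coordinates form a walk $\gamma$ in $\Delta$ with $q(\gamma)=u$, so $\gamma$ is reduced. The given walk spells the same word as $\gamma$. Now (a) and (b) follow from the corresponding properties of $\Delta$.

For (c), lift $Z$ by following $\gamma$ along the visible arrows and staying put along the invisible ones. The lift is a whole component, since $GZ\to Z$ is an immersion.
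\end{proof}

A word $x_1\cdots x_t$ has \emph{period} $\ell\ge1$ if $x_s=x_{s+\ell}$ for $1\le s\le t-\ell$. This holds in particular when $t\le\ell$.

\begin{lemma}\label{lem:aperiodic}
Let $v$ be a walk in $Q$ consisting of two letters of different types. If $j\ge\ell+2$, then $\sigma^{j}(v)$ does not have period $\ell$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be letters of types $a$ and $b$ that meet at $i$. Then $\sigma^h(xy)=x\,u_{i,h}\,y$, where $u_{i,h}$ depends only on $i$ and $h$ and has length at least $h$. If $0<i<n$, then
\[
\sigma(xy)=x\,b_i\,a_i^{-1}\,b_{i-1}^{-1}\,a_{i-1}\,y.
\]
Both $xb_i$ and $a_i^{-1}b_{i-1}^{-1}$ have types $(a,b)$ and meet at $i$. Hence $\sigma^{h+1}(xy)$ contains the two subwords $u_{i,h}b_i$ and $u_{i,h}b_{i-1}^{-1}$. In a word of period $\ell$, a subword of length at least $\ell$ determines the next letter. So $\sigma^{h+1}(xy)$ does not have period $\ell$ when $h\ge\ell$.

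Since $n\ge2$, each $w_i$ contains two consecutive letters that meet at a vertex other than $0$ and $n$. Thus $\sigma(v)$ or its inverse contains a subword $xy$ with $0<i<n$ as above, and the claim follows.
\end{proof}

We need the following consequence of the classification of complexes over gentle algebras. It is due to Bekkert and Merklen \cite[Theorem 3]{BM}; see \cite[Section 2]{ALP} for an exposition and \cite[Theorem 6.11]{BD} for arbitrary fields. Every indecomposable bounded complex $X$ in $\pr K$ is a shift of some $P_i\xrightarrow{1}P_i$, a string complex or a band complex. In the last two cases, concatenating the letters of the homotopy string or band gives a tight labelled quiver $Z$, which is a line or a cycle and has only visible arrows. The terms of $X$ are direct sums of modules $P_{\lambda(z)}$, each attached to a vertex $z$ of $Z$. Each entry of the differential is a linear combination of labels of paths in $Z$ between the corresponding vertices.

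\begin{proposition}\label{prop:cutting}
Let $X$ be a bounded complex in $\pr K$. For all sufficiently large $j$ there is an isomorphism of complexes $G^jX\cong\iota_aX'\oplus\iota_bX''$, where $X'$ and $X''$ are bounded complexes in $\pr N$.
\end{proposition}

\begin{proof}
We may assume that $X$ is indecomposable. If it is contractible, Lemma~\ref{lem:G on induced}(a) applies. Otherwise let $Z$ be as above, with at most $\ell$ arrows, where $\ell\ge1$. Every reduced walk in $Z$ spells a word of period $\ell$. Let $j\ge\ell+2$.

Suppose that a component of $G^jZ$ has visible arrows of both types. A shortest walk containing one of each type is reduced, begins and ends with them, and spells a word $v$ with two letters. By Lemma~\ref{lem:walks} it projects to a reduced walk in $Z$ that spells $\sigma^j(v)$. This contradicts Lemma~\ref{lem:aperiodic}.

Hence the labels in each component of $G^jZ$ lie either all in $N_a$ or all in $N_b$. The complex $G^jX$ is a direct sum indexed by these components, and the differential of each summand has all its entries in $N_a$ or all in $N_b$. So each summand is induced from $N_a$ or from $N_b$.
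\end{proof}

\section{Singularity categories}\label{sec:singularity}

\subsection{The algebra}
Put $m=2n$ and let $A$ be the algebra of $m\times m$ matrices
\begin{equation}\label{eq:A}
A=\begin{pmatrix}
K&&&M\\
K&K&&\\
&\ddots&\ddots&\\
&&K&K
\end{pmatrix}
\end{equation}
in which the product of any two off-diagonal entries is zero. In other words, $A$ is the trivial extension of $K^m$ by the off-diagonal bimodule $L$. It has $2n(n+1)$ simple modules. For $n=2$ its dimension is $7\cdot9+33=96$ by Example~\ref{ex:n=2}.

An $A$-module is a $K^m$-module $X$ with a map $\delta\colon L\otimes_{K^m}X\to X$ such that $\delta(1\otimes\delta)=0$. It thus consists of an \emph{underlying complex} $X_0\to\cdots\to X_{m-1}$ of $K$-modules, together with a map $M\otimes_KX_{m-1}\to X_0$ whose composites with the neighbouring maps vanish.

We grade $A$ by placing $M$ in degree one and the other entries in degree zero. A graded $A$-module is then a sequence $(X_j)_{j\in\ZZ}$ of $K$-modules with maps $L_jX_j\to X_{j+1}$ whose consecutive composites vanish. Here $L_j=M\otimes_K-$ if $m$ divides $j+1$, and $L_j$ is the identity otherwise. Let $\kappa_j$ be the exact functor that places a $K$-module in position $j$.

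Let $\cT=\Ds(A)$, and let $\tilde\cT$ be the singularity category of the category of finite dimensional graded $A$-modules. For $r\in\ZZ$ the functor $\kappa_{rm}$ induces a triangle functor $\tilde\pi_r\colon D^b(\mo K)\to\tilde\cT$. These functors differ by degree shifts. Forgetting the grading therefore gives a single triangle functor
\[
\pi\colon D^b(\mo K)\to\cT.
\]
Applying \eqref{eq:KV} to graded and to ungraded modules, we get
\begin{equation}\label{eq:covering}
\Hom_\cT(\pi X,\pi Y)=\bigoplus_{r\in\ZZ}\Hom_{\tilde\cT}(\tilde\pi_rX,\tilde\pi_0Y).
\end{equation}

\subsection{Objects and morphisms}
Let $\Theta$ be the endofunctor $G[m]$ of $D^b(\mo K)$. The following lemma is of a known kind, compare \cite{Che2,MY}. We prove the form that we need.

\begin{lemma}\label{lem:morphisms}
There are natural isomorphisms $\tilde\pi_r\cong\tilde\pi_{r+1}\Theta$, and hence $\pi\cong\pi\Theta$. Together with the functors $\tilde\pi_s$ they induce isomorphisms
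\begin{equation}\label{eq:colimit}
\colim_s\ \Hom(\Theta^{s-r}X,\Theta^{s-t}Y)\xrightarrow{\ \sim\ }\Hom_{\tilde\cT}(\tilde\pi_rX,\tilde\pi_tY).
\end{equation}
Every object of $\tilde\cT$ is isomorphic to some $\tilde\pi_rX$.
\end{lemma}

\begin{proof}
For $X\in\pr K$ there is a natural exact sequence
\[
0\to\kappa_{j+1}L_jX\to\Pi_jX\to\kappa_jX\to0,
\]
where $\Pi_jX$ is the graded projective module with $\Hom(\Pi_jX,Y)=\Hom_K(X,Y_j)$. Splicing these sequences gives a projective resolution of $\kappa_jX$ whose $i$th term is generated in position $j+i$. It follows that $\kappa_j$ is fully faithful on bounded derived categories. For complexes $X$ we also obtain natural morphisms $\kappa_jX\to\kappa_{j+1}L_jX[1]$ with perfect cones. Composing $m$ of them gives the isomorphisms in the statement.

For \eqref{eq:colimit} we may now assume that $r=t=0$. Put $X^{(s)}=\kappa_{sm}\Theta^sX$ and $Y^{(s)}=\kappa_{sm}\Theta^sY$. The cone of $X^{(0)}\to X^{(s)}$ is built from projectives generated in positions less than $sm$, so it has no nonzero morphism to a shift of $Y^{(s)}$. Hence
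\[
\Hom(\Theta^sX,\Theta^sY)\cong\Hom(X^{(s)},Y^{(s)})\cong\Hom(X^{(0)},Y^{(s)}),
\]
compatibly with the transition maps.

A given perfect complex has no nonzero morphism to $Y^{(s)}$ for large $s$. So if $Y^{(0)}\to Y'$ has perfect cone, then $Y^{(0)}\to Y^{(s)}$ factors through it for large $s$. This proves that \eqref{eq:colimit} is surjective. A morphism $X^{(0)}\to Y^{(s)}$ that vanishes in $\tilde\cT$ factors through a perfect complex, and so it vanishes after increasing $s$. This proves injectivity.

By \eqref{eq:colimit}, the objects isomorphic to some $\tilde\pi_rX$ are closed under shifts and cones. They include all graded modules concentrated in one position, so they exhaust $\tilde\cT$.
\end{proof}

\begin{corollary}\label{cor:faithful}
For $c\in\{a,b\}$ the functor $\pi\iota_c\colon D^b(\mo N)\to\cT$ is faithful.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:G on induced}(a), the faithful functor $\iota_c$ is a direct summand of each $G^s\iota_c$. Now apply \eqref{eq:covering} and \eqref{eq:colimit}.
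\end{proof}

\begin{proposition}\label{prop:objects}
Every object of $\cT$ is isomorphic to $\pi\iota_aX'\oplus\pi\iota_bX''$ for some $X',X''\in D^b(\mo N)$.
\end{proposition}

\begin{proof}
We claim that each $X\in\mo A$ has a syzygy that admits a grading. The algebra $A$ is projective as a left $K^m$-module. Replacing $X$ by $\om^nX$, we may therefore assume that $X$ is projective over $K^m$. Then $A\otimes_{K^m}X$ is projective over $A$, and the kernel of its multiplication map onto $X$ is $(L\otimes_{K^m}X,-1\otimes\delta)$. Repeating this $mj$ times gives a syzygy $Y$ of $X$ whose underlying complex is obtained from that of $X$ by applying $G^j$.

Let $j$ be large. By Proposition~\ref{prop:cutting} and Section~\ref{sec:N}, the underlying complex of $Y$ is a direct sum of complexes each concentrated in at most $n+1$ consecutive positions. As $m>n+1$, we can write it as $Y'\oplus Y''$ with $Y'_{m-1}=0$ and $Y''_0=0$. Then $M$ annihilates $Y'$ and maps $Y''$ into $Y'$. Placing $Y''$ in degree zero and $Y'$ in degree one proves the claim.

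By Lemma~\ref{lem:morphisms}, each object of $\cT$ is now of the form $\pi X$. Since $\pi X\cong\pi G^jX[jm]$ for all $j\ge 0$, a second application of Proposition~\ref{prop:cutting} finishes the proof.
\end{proof}

\subsection{Classification}
Put
\[
U'=U\oplus U[n],\qquad T=\pi U',\qquad\cC=\add T\subseteq\cT.
\]
Since $\pi U\cong\pi GU[m]$ and $\add GU=\add U$, we have $\add\pi U=\add\pi U[2n]$. Hence $\cC[n]=\cC$ and $\cC=\add\pi(\cU)$.

\begin{theorem}\label{thrm:classification}
The category $\cT=\Ds(A)$ has the following properties.
\begin{enumerate}
\item The subcategory $\cC=\add T$ is $n\ZZ$-cluster tilting.
\item If $d\ge2$ and $\cC'\subseteq\cT$ is $d\ZZ$-cluster tilting, then $d=n$ and $\cC'=\cC[i]$ for some $0\le i<n$.
\item There is an object $T'$ with $\cT=\add T'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $\Theta\cU\subseteq\cU$. So Lemma~\ref{lem:restriction}(b), \eqref{eq:covering} and \eqref{eq:colimit} give $\Hom(\cC,\cC[i])=0$ for $i\notin n\ZZ$. The triangle functors $\pi\iota_a$ and $\pi\iota_b$ send $\cN$ into $\cC$, and so they send $D^b(\mo N)=\cN*\cdots*\cN[n-1]$ into $\cC*\cdots*\cC[n-1]$. The claim follows from Proposition~\ref{prop:objects} and Lemma~\ref{lem:criterion}.

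(b) For $c\in\{a,b\}$ let $\cN'_c=\{X\in D^b(\mo N)\mid\pi\iota_cX\in\cC'\}$. By Proposition~\ref{prop:objects} these two subcategories determine $\cC'$.

We first show that $\cC'$ contains a shift of $\pi K$. Suppose that all objects of $\cN_a'$ and $\cN_b'$ have their cohomology in $\add E$. Then $\cT=\thick\cC'=\thick(\pi E_a\oplus\pi E_b)$. As $GE_c\cong E_c$, this category is Hom-finite by \eqref{eq:covering} and \eqref{eq:colimit}. But $\pi K\cong\pi G^jK[jm]$ is a direct sum of arbitrarily many nonzero objects, a contradiction. So some $X\in\cN'_c$ has $H^*(e_iX)\ne0$ with $i<n$. By Lemma~\ref{lem:G on induced}, a shift of $K$ is a direct summand of $G^{n+1}\iota_cX$. After shifting $\cC'$ we may therefore assume that $\pi K\in\cC'$. Then $N$ lies in $\cN'_a$ and in $\cN_b'$. Moreover $d$ divides $m$, because $\pi K[m]$ is a direct summand of $\pi K$.

We check that $\cN_c'$ satisfies the hypothesis of Lemma~\ref{lem:unique for N}. One inclusion follows from Corollary~\ref{cor:faithful}. For the other, assume $\Hom(\cN'_c,X[i])=0$ for $i\notin d\ZZ$. Let $c'\in\{a,b\}$ and $Y\in\cN'_{c'}$. Both $X$ and $Y$ have cohomology only in degrees divisible by $d$, so all $X$-elementary and $Y$-elementary objects lie in $\cN'_{c'}$. By Lemma~\ref{lem:G on induced}(a) we have $\Theta^s\iota_{c'}Y\cong\iota_{c'}Y'$ with $Y'\in\cN'_{c'}$. By the same lemma and Lemma~\ref{lem:restriction}(a), the object $\rho_{c'}\Theta^t\iota_cX$ lies in $\cN'_{c'}$, apart from a summand $X[tm]$ when $c=c'$. By adjunction
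\[
\Hom(\Theta^s\iota_{c'}Y,\Theta^t\iota_cX[i])=0\qquad\text{for } i\notin d\ZZ\text{ and }s,t\ge0.
\]
Thus $\Hom(\cC',\pi\iota_cX[i])=0$ for $i\notin d\ZZ$, which means that $X\in\cN'_c$. Lemma~\ref{lem:unique for N} now gives $d=n$ and $\cN'_a=\cN'_b=\cN$. Hence $\cC'=\cC$.

(c) Let $T'$ be the direct sum of the objects $\pi\iota_cX_{s,t}[i]$ with $c\in\{a,b\}$, $0\le s\le t\le n$ and $0\le i<m$. Since $\add\pi K=\add\pi K[m]$, all shifts of $\pi K$ lie in $\add T'$. By Lemma~\ref{lem:G on induced}(a), the object $\pi\iota_cX[-m]$ is the direct sum of $\pi\iota_cX$ and shifts of objects in $\add\pi K$. So $\add T'$ contains all shifts of all $\pi\iota_cX_{s,t}$, and it equals $\cT$ by Proposition~\ref{prop:objects}.
\end{proof}

\section{Comparison with module categories}\label{sec:module categories}

\subsection{Necessary conditions}
Recall that a \emph{weak kernel} of a morphism $f$ in an additive category is a morphism $g$ with $fg=0$ through which every $h$ with $fh=0$ factors.

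\begin{definition}\label{def:uniform}
An additive category of the form $\add C$ is \emph{uniformly coherent} if the following holds for each object $X$ and each finite dimensional subspace $W\subseteq\End(X)$. There is a finite dimensional subspace $W'\subseteq\Hom(C,X)$ such that every matrix $X^s\to X^t$ with entries in $W$, of any size, has a weak kernel $C^u\to X^s$ with entries in $W'$.
\end{definition}

The condition for a given pair $(X,W)$ does not depend on the generator $C$, since a weak kernel may be precomposed with a split epimorphism. So uniform coherence is preserved by equivalences.

\begin{lemma}\label{lem:uniform}
Let $B$ be a finite dimensional algebra, $C\in\mo B$ and $d\ge1$. Assume that $\cC'=\add C\subseteq\Ds(B)$ satisfies $\cC'[d]=\cC'$. Assume also that there is $r\in d\ZZ_{\ge0}$ such that each $Y\in\mo B$ admits a module homomorphism $C^u\to\om^rY$ that is a right $\cC'$-approximation in $\Ds(B)$. Then $\cC'$ is uniformly coherent.
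\end{lemma}

\begin{proof}
Let $X$ and $W$ be given. We may shift them by a multiple of $d$. By \eqref{eq:KV} we may thus assume that $X$ is a module and that the elements of $W$ are represented by module homomorphisms.

Let $f\colon X^s\to X^t$ be a module homomorphism, let $P\to X^t$ be a projective cover, and let $Y$ be the kernel of $X^s\oplus P\to X^t$. The projection $g\colon Y\to X^s$ fits in a triangle $Y\xrightarrow{g}X^s\xrightarrow{f}X^t\to Y[1]$ in $\Ds(B)$. Therefore the composite
\[
C^u\to\om^rY\xrightarrow{\om^rg}(\om^rX)^s
\]
is a weak kernel of $f[-r]$ in $\cC'$. Its entries come from the finite dimensional space $\Hom_B(C,\om^rX)$, which does not depend on $f$. Shifting by $r$ gives the claim for the generator $C[r]$.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $\cD\subseteq\mo B$ be $n\ZZ$-cluster tilting. Assume that $\om^r\cD\subseteq\add C$ in $\smo B$ for some $C\in\cD$ and some $r\in n\ZZ_{\ge0}$. Then the subcategory $\cC'\subseteq\Ds(B)$ induced by $\cD$ equals $\add C$ and is uniformly coherent. This applies in particular if $\cD$ is given by an $n\ZZ$-cluster tilting module.
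\end{corollary}

\begin{proof}
The subcategories $\add\om^{nt}\cD$ of $\smo B$ form a decreasing sequence. For $nt\ge r$ they have finitely many indecomposable objects, so the sequence stabilizes. It follows that $\add\cD\subseteq\Ds(B)$ is invariant under $[\pm n]$. Hence $\cC'=\add\cD=\add\om^r\cD=\add C$ in $\Ds(B)$.

Take a resolution \eqref{eq:resolution} of a module $Y$. The cone of $D_0\to Y$ lies in $\cC'[1]*\cdots*\cC'[n-1]$, so $D_0\to Y$ is a right $\cC'$-approximation in $\Ds(B)$. The same is then true of $\om^rD_0\to\om^rY$. Precompose with a morphism $C^u\to\om^rD_0$ that is a split epimorphism in $\smo B$, and apply Lemma~\ref{lem:uniform}.
\end{proof}

We return to the category $\cT=\Ds(A)$.

\begin{proposition}\label{prop:not uniform}
If $C\in\cT$ and $\pi K\in\add C$, then $\add C$ is not uniformly coherent.
\end{proposition}

\begin{proof}
Let $Z$ be a labelled quiver. A \emph{compatible family} from an object $C'$ to the diagram $\pi P(Z)$ consists of morphisms $g_z\colon C'\to\pi P_{\lambda(z)}$ that commute with all arrows of the diagram. If we view each $g_z$ as a morphism to $\pi K$, then the compatible families are the solutions of a finite system of linear equations with coefficients in $W=\pi(\End_K(K))$.

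Suppose that $\add C$ is uniformly coherent. Then there is a finite dimensional subspace $W'\subseteq\Hom(C,\pi K)$ with the following property. For every $Z$ there is a compatible family $g$ from some $C^u$ to $\pi P(Z)$, with entries in $W'$, through which every compatible family from an object of $\add C$ factors.

By Proposition~\ref{prop:objects} we may write $C=\pi X$ with $X=\iota_aX'\oplus\iota_bX''$. Enlarge $W'$ so that it is closed under composition with $W$ and is a direct sum $\bigoplus_rW'_r$ compatible with \eqref{eq:covering}. Each $W'_r$ is a finitely presented module over $\End_K(K)$, and almost all of them are zero. By \eqref{eq:colimit} there is therefore a single $j$ such that the inclusion of each nonzero $W'_r$ lifts to an $\End_K(K)$-linear map
\begin{equation}\label{eq:lift}
W'_r\to\Hom(\Theta^{j-r}X,\Theta^jK).
\end{equation}

Now let $Z$ be the line with only visible arrows that spells $\sigma^j(a_0b_0^{-1})$, and let $z$ be its second vertex. Applying Lemma~\ref{lem:walks}(c) $j$ times, we find a component $Z'$ of $G^jZ$ that projects isomorphically onto $Z$ and has diagram
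\[
P(Z')=\big(P_0\xrightarrow{a_0}P_1=P_1=\cdots=P_1\xleftarrow{b_0}P_0\big).
\]
Since $\pi\cong\pi\Theta^j$, the diagram $\pi P(Z')[jm]$ is a direct summand of $\pi P(Z)$. Let $\epsilon\colon\pi P_1\to\pi P_1[jm]$ be the component at $z$ of the projection onto this summand.

We claim that $\epsilon g_z=0$. The homogeneous components of the columns of $g$ are compatible families. By \eqref{eq:lift} each of them lifts to a compatible family in $D^b(\mo K)$ from some $\Theta^{j-r}X$ to $\Theta^jP(Z)$. We project it to $P(Z')[jm]$. By Lemma~\ref{lem:G on induced}(a) its source is a direct sum of objects $\iota_cY$ with $c\in\{a,b\}$. So it suffices to show that a morphism $\iota_cY\to P_1$ which factors through both $a_0$ and $b_0$ is zero. Let $c'$ be the type different from $c$. Then $\rho_cP_1=N_ce_1\oplus N_cc_0'$, where $c_0\colon P_0\to P_1$ maps into the first summand and $c'_0\colon P_0\to P_1$ maps into the second. The claim follows by adjunction.

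Consequently $\epsilon h_z=0$ for every compatible family $h$ from an object of $\add C$ to $\pi P(Z)$.

On the other hand, $Z'$ spells $a_0b_0^{-1}=w_0^{-1}$, which is the image under $q$ of the invisible line from $0_b$ to $0_a$ in $\Delta$. By Lemma~\ref{lem:walks}(c), the constant diagram with value $P_0$ is a direct summand of $GP(Z')$. So the constant diagram with value $C'=\pi P_0[(j+1)m]$ is a direct summand of $\pi P(Z')[jm]$. Its inclusion into $\pi P(Z)$ is a compatible family $h$ such that $\epsilon h_z$ is a split monomorphism. The object $C'$ lies in $\add C$, being a summand of $\pi P_1$, and it is nonzero by Corollary~\ref{cor:faithful}. This is a contradiction.
\end{proof}

\subsection{Reduction to finitely many modules}
The results above already show that $\cC$ is not induced by an $n\ZZ$-cluster tilting module. To treat arbitrary subcategories, we prove that the hypothesis of Corollary~\ref{cor:uniform} would hold automatically. This rests on a bound for flat dimensions.

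Let $R$ be a von Neumann regular $\K$-algebra, so that all $R$-modules are flat. For a category or algebra $\cA$ we write $\cA_R$ for the result of tensoring all its morphism spaces with $R$. A right $\cA_R$-module is a contravariant functor from $\cA$ to right $R$-modules.

\begin{lemma}\label{lem:flat}
Let $F$ be a contravariant cohomological functor with values in right $R$-modules.
\begin{enumerate}
\item If $F$ is defined on $D^b(\mo N)$ and vanishes on $\cN[i]$ for $i\notin n\ZZ$, then $F|_\cN$ is a flat $\cN_R$-module.
\item If $F$ is defined on $D^b(\mo K)$ and vanishes on $\cU[i]$ for $i\notin n\ZZ$, then the $\cU_R$-module $F|_\cU$ has flat dimension at most one.
\item If $F$ is defined on $\cT$ and vanishes on $\cC[i]$ for $i\notin n\ZZ$, then the $\End(T)_R$-module $F(T)$ has flat dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first show that $F(V_{s+1})\to F(V_s)\to F(V_{s-1})$ is exact for all $s\in\ZZ$. Let $Y$ be the cone of the nonzero morphism $V_{s-1}\to V_s$. Choose a triangle $Y'\to Y\to V\to Y'[1]$ with $V\in\cN$ and $Y'\in\cN[1-n]*\cdots*\cN[-1]$. As $F(Y')=0$, the sequence $F(V)\to F(V_s)\to F(V_{s-1})$ is exact. The morphism $V_s\to V$ vanishes on $V_{s-1}$, so it factors through $V_s\to V_{s+1}$. This gives the exactness.

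A left $\cN_R$-module is an extension of two modules on which all morphisms $V_s\to V_{s+1}$ act as zero. Such a module is a direct sum of modules supported at a single $V_s$. The one with value $J$ at $V_s$ has the flat resolution
\[
\cdots\to\cN(V_{s+1},-)\otimes J\to\cN(V_s,-)\otimes J.
\]
Tensoring with $F$ gives $\cdots\to F(V_{s+1})\otimes_RJ\to F(V_s)\otimes_RJ$. This complex is exact in positive degrees, so $F|_\cN$ is flat.

(b) Put $\cN_a=\cN_b=\cN$ and $\cN_\circ=\add\{N_\circ[nt]\mid t\in\ZZ\}$. For $c\in\{a,b,\circ\}$, the functors $\iota_c$ and $\rho_c$ restrict to an adjunction between $\cN_c$ and $\cU$. The $(\cN_c)_R$-module $F\iota_c$ is flat. This holds by (a) for $c\neq\circ$, and by regularity of $R$ for $c=\circ$. Hence the $\cU_R$-module $F_c$ induced from it along $\iota_c$ is flat. Since $\cU(\iota_c-,-)=\cN_c(-,\rho_c-)$, its value at $Y\in\cU$ is
\[
F_c(Y)=F\iota_c\otimes_{\cN_c}\cU(Y,\iota_c-)\cong F\otimes_\cU\cU(Y,\iota_c\rho_c-).
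\]
Lemma~\ref{lem:bimodules}(b) and the vanishing of $\Hom(\cU,\cU[\pm1])$ give an exact sequence of functors on $\cU$
\[
0\to\cU(Y,\iota_\circ\rho_\circ-)\to\cU(Y,\iota_a\rho_a-)\oplus\cU(Y,\iota_b\rho_b-)\to\cU(Y,-)\to0,
\]
which is natural in $Y$. For each $Y$ it splits, because the last term is projective. Tensoring with $F$ gives a flat resolution $0\to F_\circ\to F_a\oplus F_b\to F|_\cU\to0$.

(c) Let $\tilde\cC\subseteq\tilde\cT$ consist of the objects $\tilde\pi_rX$ with $r\in\ZZ$ and $X\in\cU$. Let $\tilde F$ be the composite of $F$ with the forgetful functor $\tilde\cC\to\cT$. By \eqref{eq:colimit}, the category $\tilde\cC$ is equivalent to the colimit of $\cU\xrightarrow{\Theta}\cU\xrightarrow{\Theta}\cdots$. The restriction of $\tilde F$ to each term is isomorphic to $F\pi|_\cU$, so it has flat dimension at most one by (b). The bar complex shows that $\Tor$ over a filtered colimit of categories is the colimit of the $\Tor$ groups of the restrictions. Hence $\Tor_2^{\tilde\cC_R}(\tilde F,-)=0$.

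By \eqref{eq:covering} the algebra $\Gamma=\End(T)$ is graded, with $\Gamma_r=\Hom(\tilde\pi_rU',\tilde\pi_0U')$. By Lemma~\ref{lem:restriction}(b) we have $\Hom(U',U'[rm])=0$ unless $r\in\{0,1\}$. Since $\add GU'=\add U'$, formula \eqref{eq:colimit} gives $\Gamma=\Gamma_0\oplus\Gamma_1$. Thus every left $\Gamma_R$-module is an extension of two modules annihilated by $\Gamma_1$, and these admit gradings. It is therefore enough to show that $\Tor_2^{\Gamma_R}(F(T),J)=0$ for graded modules $J$.

We have $\add\tilde\pi_rU'=\add\tilde\pi_{r+1}U'[m]$. So the degree shifts $\tilde\pi_rU'$ of $\tilde\pi_0U'$ have the same additive closure as $\tilde\cC$. Consequently graded left $\Gamma_R$-modules are the same as left $\tilde\cC_R$-modules. Computing with a graded free resolution of $J$, we get
\[
\Tor_2^{\Gamma_R}(F(T),J)\cong\Tor_2^{\tilde\cC_R}(\tilde F,J)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:finiteness}
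Let $B$ be a finite dimensional algebra and let $\cD\subseteq\mo B$ be $n\ZZ$-cluster tilting. Suppose that there is a triangle equivalence $\Ds(B)\simeq\cT$ under which $\cD$ induces $\cC$. Then $\om^r\cD\subseteq\add C$ in $\smo B$ for some $C\in\cD$ and some $r\in n\ZZ_{\ge0}$.
\end{proposition}

\begin{proof}
Identify $\Ds(B)$ with $\cT$. Let $\DD$ be the direct sum of one copy of each indecomposable module in $\cD$. Choose an infinite dimensional vector space $H$ with $\dim H\ge\dim\DD$. Then $R=\End_\K(H)$ is von Neumann regular. Let $\hat\cT$ be the singularity category of the category of $B$-modules of dimension at most $\dim H$.

The functor $-\otimes H$ induces a triangle functor $\cT\to\hat\cT$. For $X,Y\in\mo B$ we have $\Hom_B(X\otimes H,Y\otimes H)=\Hom_B(X,Y)\otimes R$, and likewise for stable morphisms. So \eqref{eq:KV} gives
\[
\Hom_{\hat\cT}(X\otimes H,Y\otimes H)=\Hom_\cT(X,Y)\otimes R\qquad\text{for }X,Y\in\cT.
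\]
Put $P=T\otimes H$. Then $\End(P)=\End(T)_R$ and $\add P[n]=\add P$. Each of the finitely many radical layers of $\DD$ is a direct summand of $(B/\rad B)\otimes H$. Since $\cT=\thick T$, it follows that $\DD\in\thick P$.

The class of direct sums of modules in $\cD$ is closed under $\om^n$. For $X,Y$ in this class and $0<i<n$ we have $\Ext^i_B(X,Y)=0$, and hence its quotient $\underline{\Hom}_B(\om^iX,Y)$ is zero. By \eqref{eq:KV} we obtain
\begin{equation}\label{eq:sparse}
\Hom_{\hat\cT}(P\oplus\DD,(P\oplus\DD)[i])=0\qquad\text{for }i\notin n\ZZ.
\end{equation}
Thus Lemma~\ref{lem:flat}(c) applies to $F=\Hom_{\hat\cT}(-\otimes H,\DD)$. It shows that $\Hom(P,\DD)$ has flat dimension at most one over $\End(P)$.

We claim that $\DD\in\add P$. The category $\hat\cT$ is essentially small and algebraic. By Keller's theorem \cite[Theorem 3.8]{Kel2}, there is a fully faithful triangle functor from $\thick P$ to the derived category of a dg algebra that sends $P$ to the free module of rank one. We work in that derived category, where coproducts exist and the objects of $\thick P$ are compact. Choose a triangle
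\[
\DD[-1]\to Y\to P^{(I)}\to\DD
\]
in which $P^{(I)}$ is a coproduct of copies of $P$ and the last morphism is surjective on $\Hom(P,-)$. By \eqref{eq:sparse} and $\add P[n]=\add P$, it is surjective on $\Hom(P[i],-)$ for all $i$. Hence $\Hom(P[i],Y)=0$ for $i\notin n\ZZ$. Moreover, $\Hom(P,Y)$ is the kernel of a surjection from a free module onto $\Hom(P,\DD)$, and so it is flat. Composition therefore defines a morphism of cohomological functors in $X$,
\[
\Hom(P,Y)\otimes_{\End(P)}\Hom(X,P)\to\Hom(X,Y).
\]
It is invertible for $X=P[i]$. Indeed, $P[i]\in\add P$ if $i\in n\ZZ$, and both sides vanish otherwise. So it is invertible on $\thick P$. For $X=\DD[-1]$ the left hand side is zero by \eqref{eq:sparse}. Thus $\DD[-1]\to Y$ is zero, and $\DD$ is a direct summand of $P^{(I)}$. The claim follows since $\DD$ is compact.

As $\cD$ induces $\cC$ and $\cC[n]=\cC$, there is $D'\in\cD$ with $\cC=\add D'$. By the claim, the identity of $\DD$ factors in $\hat\cT$ through a finite power of $D'\otimes H$, which is isomorphic to $D'\otimes H$. By \eqref{eq:KV} there is $r\in n\ZZ_{\ge0}$ such that the identity of $\om^r\DD$ factors through $\om^rD'\otimes H$ in the stable category. Each indecomposable $D\in\cD$ is a summand of $\DD$, so the identity of $\om^rD$ also factors through $\om^rD'\otimes H$. As $\om^rD$ is finitely generated, it factors through a finite power of $\om^rD'$. We take $C=\om^rD'$.
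\end{proof}

\subsection{The main result}
We can now answer Question~\ref{q:HKV}.

\begin{theorem}\label{thrm:main}
Let $n\ge2$, let $\K$ be a field and let $A$ be the finite dimensional algebra \eqref{eq:A}. Then $\Ds(A)$ has an $n\ZZ$-cluster tilting object and an additive generator. Nevertheless, every finite dimensional algebra $B$ that is singularly equivalent to $A$ has the following properties.
\begin{enumerate}
\item The category $\mo B$ has no $d\ZZ$-cluster tilting subcategory for any $d\ge2$.
\item The algebra $B$ is not syzygy-finite. In particular, it is not representation-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions about $\Ds(A)$ are Theorem~\ref{thrm:classification}(a) and (c). Identify $\Ds(B)$ with $\cT$.

(a) Suppose that $\cD\subseteq\mo B$ is $d\ZZ$-cluster tilting. By Theorem~\ref{thrm:Kvamme} and Theorem~\ref{thrm:classification}(b), we have $d=n$ and $\cD$ induces a shift of $\cC$. Composing the equivalence with a shift, we may assume that $\cD$ induces $\cC$. Then $\cC$ is uniformly coherent by Proposition~\ref{prop:finiteness} and Corollary~\ref{cor:uniform}. Since $\pi K\in\cC$, this contradicts Proposition~\ref{prop:not uniform}.

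(b) Suppose that $\om^r(\mo B)\subseteq\add C$ for a module $C$. Some shift of an additive generator of $\cT$ is a $B$-module. Adding this module to $C$, we may assume that $\cT=\add C$. Lemma~\ref{lem:uniform} with $d=1$ then shows that $\cT$ is uniformly coherent. This again contradicts Proposition~\ref{prop:not uniform}.
\end{proof}

\begin{remark}
If $C$ is an $n\ZZ$-cluster tilting object in a Hom-finite triangulated category, then $\add C$ is uniformly coherent, since one can take $W'=\Hom(C,X)$ in Definition~\ref{def:uniform}. A counterexample to Question~\ref{q:HKV} with $A$ Iwanaga--Gorenstein would therefore need a different obstruction. We do not know whether one exists.
\end{remark}

\end{document}
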